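# Wright–Fisher kernels: rates in the McKean–Vlasov scaling limit, from time marginals to paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero, Jorquera, Olivero and Videla showed that non-linear Markov chains built from Wright–Fisher kernels converge weakly to a McKean–Vlasov Wright–Fisher diffusion. We quantify this limit under their Lipschitz assumption alone. With $N$ generations per unit of time, the Wasserstein distance between the path laws, for the supremum norm, is $O(N^{-1/2}\log^2N)$. Outside a trivial case it is at least of order $N^{-1/2}\log N$. No lower bound on the mutation rates is needed, so the diffusion may reach the boundary. For the time marginals of a system of $M$ hosts we obtain the optimal order $N^{-1/2}+M^{-1/2}$, uniformly in time when the drift is dissipative. The main tool is an anticipating coupling of Feller diffusions.

MSC: Primary 60K35; secondary 60F17, 60J60, 92D10.

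## 1. Introduction

Suppose that each of $M$ hosts carries a pathogen with two allelic types. In every generation a small random fraction of the pathogens in a host is replaced by the offspring of one parent. The choice of that parent is biased by the composition of the host and by that of the whole deme. This model was introduced in [5]. As $M\to\infty$ a typical host follows a non-linear Markov chain, and under diffusive scaling this chain converges to a McKean–Vlasov diffusion [5, Theorem 2.9].

The second limit is proved in [5] by tightness and a martingale problem, so it does not say how well the diffusion describes a given deme. We answer this question for the composition at a fixed time. We also answer it for quantities that depend on the whole history of a host, such as the highest frequency reached by a strain.

For the classical Wright–Fisher and Moran models, fixed-time error bounds are known for polynomial drifts and test functions with four or more derivatives [4, 8, 9]. Smooth path functionals are considered in [12]. For the supremum norm, the benchmark is the rate $N^{-1/2}\log N$ of Komlós, Major and Tusnády for random walks [13]. Ankirchner, Kruse and Urusov [1] obtain every exponent below $1/4$ for coin-tossing approximations of one-dimensional diffusions. Konakov, Kucher and Mammen [14] couple chains with uniformly elliptic diffusions when the innovations have smooth densities.

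Here the drift is only Lipschitz and the noise vanishes at the boundary. When mutation is weak the boundary is visited often. In that regime, approximations of square-root diffusions based on equidistant values of the driving Brownian motion can have arbitrarily small order [10]. We show that the exponent for the path laws is nevertheless always $1/2$.

Section 2 states the results, and Section 3 reduces them to a single host in a deterministic environment. Section 4 treats time marginals. Section 5 constructs the coupling of Feller diffusions, which Section 6 applies to paths. Section 7 proves the lower bounds and Section 8 states what remains open. Three computations are deferred to Appendix A.

## 2. Preliminaries and main results

### 2.1. Notations and preliminaries

Let $\mathcal P$ be the set of probability measures on $[0,1]$, with the Wasserstein-1 distance $\mathbf{Was}$. We write $\mu f=\int f\,d\mu$. For two processes, set
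$$\mathbf{Was}_T(X,Y)=\inf\mathbb E\Big[\sup_{t\le T}|X_t-Y_t|\Big],$$
where the infimum runs over all couplings. Throughout,
$$a(x)=x(1-x),\quad h=1/N,\quad \delta=\sqrt{3/N},\quad \kappa=2\delta/3,\quad \Lambda=\log N .$$
The following is Assumption 2.8 of [5].

**Assumption 2.1.** For all $x,y\in[0,1]$ and $\mu,\nu\in\mathcal P$,
$$|\bar b(x,\mu)-\bar b(y,\nu)|\le L_1|x-y|+L_2\mathbf{Was}(\mu,\nu),\qquad \bar b(0,\mu)\ge0\ge\bar b(1,\mu).$$

It implies $-L_1x\le\bar b(x,\mu)\le L_1(1-x)$. We take $N\ge2$ with $\kappa L_1\le1$, so that $x+\kappa\bar b(x,\mu)\in[0,1]$.

Our chains move at the grid times $h,2h,\dots$ and are constant in between. A *step with drift $\beta$* from $x$ has increment
$$\Delta=\delta U\big(\mathbf 1_{\{V\le x+\kappa\beta\}}-x\big),$$
with $U,V$ independent and uniform on $[0,1]$. This is the Wright–Fisher kernel $P_{\delta,x+\kappa\beta}$ of [5]. We have $|\Delta|\le\delta$ and
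$$\mathbb E\Delta=h\beta,\quad \mathbb E\Delta^2=h\big(a(x)+\kappa\beta(1-2x)\big),\quad \mathbb E\Delta^3=\tfrac34\delta h\big(a(x)(1-2x)+O(\delta)\big).\tag{2.1}$$

In the *$M$-host system*, the hosts start independently with law $\mu_0^N$. They take conditionally independent steps with drift $\bar b(\cdot,\hat\mu_t)$, where $\hat\mu_t$ is their empirical measure. We write $X^{N,M}$ for the first host. For $M=\infty$, $X^{N,M}$ denotes the non-linear chain and $\hat\mu_t$ its law. The limiting equation is
$$d\bar X_t=\bar b(\bar X_t,\mu_t)\,dt+\sqrt{a(\bar X_t)}\,dW_t,\qquad\mu_t=\mathbf{Law}(\bar X_t).\tag{MVWF}$$
We put $\varepsilon=M^{-1/2}+\mathbf{Was}(\mu_0^N,\mu_0)$.

Unless stated otherwise, the constants $c,C>0$ depend only on $L_1,L_2,T$. All our distances are at most $1$, so in the proofs we may take $N$ large.

### 2.2. Main results

#### 2.2.1. Paths

**Theorem 2.2 (Quantitative McKean–Vlasov limit).** Under Assumption 2.1, (MVWF) has a unique solution for every $\mu_0\in\mathcal P$. For all $T>0$ and $1\le M\le\infty$,
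$$\mathbf{Was}_T(X^{N,M},\bar X)\le C\left(\frac{\log^2N}{\sqrt N}+\varepsilon\log\Big(2+\frac1\varepsilon\Big)\right),$$
where the last term is $0$ if $\varepsilon=0$.

The case $M=\infty$ contains [5, Theorem 2.9]. Well-posedness is a hypothesis in that theorem. It follows from the known Yamada–Watanabe argument (see [2, 11]), which we recall in Section 3. What is new is the rate.

#### 2.2.2. Time marginals

At a fixed time the logarithms disappear.

**Theorem 2.3 (Optimal rate for time marginals).** Under Assumption 2.1, for $t\le T$ and $1\le M\le\infty$,
$$\mathbf{Was}\big(\mathbf{Law}(X^{N,M}_t),\mu_t\big)\le\mathbb E\,\mathbf{Was}(\hat\mu_t,\mu_t)\le C\big(N^{-1/2}+\varepsilon\big).$$
Suppose in addition that, for some $\lambda>L_2$,
$$\bar b(x,\mu)-\bar b(y,\mu)\le-\lambda(x-y)\qquad(x\ge y,\ \mu\in\mathcal P).\tag{2.2}$$
Then the bound holds for all $t\ge0$, with $C$ depending only on $L_1,L_2,\lambda$.

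The term $M^{-1/2}$ already appears in [5, Theorems 2.10 and 2.11], where the host system is compared with the non-linear chain.

#### 2.2.3. Lower bounds

**Proposition 2.4 (Optimality).** Let $\mu_0^N=\mu_0$ and let $N$ be large.

1. If $\bar b$ satisfies Assumption 2.1 and $\mu_t((0,1))>0$ for some $t\le T$, then $\mathbf{Was}_T(X^{N,M},\bar X)\ge cN^{-1/2}\log N$ for all $M$. Here $c$ depends on $\bar b,\mu_0,T$.
2. If $\bar b=0$ and $\bar X_0=1/4$, then $\mathbf{Was}(\mathbf{Law}(X_1^{N,M}),\mu_1)\ge cN^{-1/2}$.
3. There are $\bar b$ satisfying Assumption 2.1 and $\mu_0$ such that, for large $M\le N$,
$$\mathbf{Was}(\mathbf{Law}(X_1^{N,M}),\mu_1)\ge cM^{-1/2},\qquad \mathbf{Was}_1(X^{N,M},\bar X)\ge cM^{-1/2}\log M.$$

Thus both orders in Theorem 2.3 are optimal under Assumption 2.1, and so is the dependence on $M$ in Theorem 2.2. The dependence on $N$ in Theorem 2.2 is optimal up to one factor $\log N$.

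#### 2.2.4. A case study

The self-stabilizing drift $\bar b(x,\mu)=\theta_0(1-x)-\theta_1x-\gamma(x-\int y\,\mu(dy))$ of [5] satisfies (2.2) with $\lambda=\theta_0+\theta_1+\gamma$ and $L_2=\gamma$. For $M=N$ and $\mu_0^N=\mu_0$, Theorem 2.3 gives
$$\sup_{t\ge0}\mathbf{Was}\big(\mathbf{Law}(X_t^{N,N}),\mu_t\big)\le CN^{-1/2}.$$
In [5, Theorem 2.13] this supremum is shown to tend to zero, without a rate.

## 3. The deme level: reduction to a single host

### 3.1. Stability

**Lemma 3.1.** Let $Y,Y'$ have adapted drifts satisfying $|\beta_s-\beta'_s|\le L|Y_s-Y'_s|+e_s$, with $e\ge0$. Assume one of the following:

- they are chains using the same variables $U,V$;
- they are Itô processes driven by the same Brownian motion, both with diffusion coefficient $\sqrt{a(y)}$ or both with $\sqrt y$.

Put $\epsilon=\mathbb E|Y_0-Y_0'|+\mathbb E\int_0^Te_s\,ds$. Then
$$\sup_{t\le T}\mathbb E|Y_t-Y'_t|\le e^{LT}\epsilon,\qquad \mathbb E\Big[1\wedge\sup_{t\le T}|Y_t-Y'_t|\Big]\le C_{L,T}\,\epsilon\log(2+1/\epsilon).$$

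*Proof.* For diffusions, $Y-Y'$ has no local time at zero [16, Section IX.3]. For chains, as in [5, Lemma 3.1], the expected distance after one step from $(x,x')$ is at most
$$(1-\delta/2)|x-x'|+(\delta/2)|x-x'+\kappa(\beta-\beta')|\le|x-x'|+h|\beta-\beta'|.$$
Hence $e^{-Lt}|Y_t-Y'_t|-\int_0^te_s\,ds$ is a supermartingale (along the grid, for chains). This gives the first bound. Optional stopping gives $\mathbb P(\sup|Y-Y'|>r)\le e^{LT}\epsilon/r$, and integrating in $r$ gives the second. ∎

For a continuous flow $(\nu_t)$ in $\mathcal P$, the equation with drift $\bar b(\cdot,\nu_t)$ has a unique strong solution in $[0,1]$, by the Yamada–Watanabe theorem. By Lemma 3.1, two flows produce marginals at distance at most $C\int_0^t\mathbf{Was}(\nu_s,\nu'_s)\,ds$. Picard iteration and Gronwall's lemma then give existence and uniqueness for (MVWF). Since the coefficients are bounded,
$$\mathbf{Was}(\mu_s,\mu_t)\le C|t-s|^{1/2}.\tag{3.1}$$

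### 3.2. The skeleton of the proof

Put $b_t=\bar b(\cdot,\mu_t)$. The *linear chain* $X$ starts with law $\mu_0$ and uses the drift $b_{kh}$ for the step leaving time $kh$. The following two propositions are proved in Sections 4 and 6.

**Proposition 3.2 (Marginals).** $\sup_{t\le T}\mathbf{Was}(\mathbf{Law}(X_t),\mu_t)\le C\delta$.

**Proposition 3.3 (Paths).** $\mathbf{Was}_T(X,\bar X)\le C\delta\Lambda^2$.

*Proof of Theorems 2.2 and 2.3.* Attach to each host a linear chain that uses the same variables $U,V$. Couple the initial values optimally, independently across hosts. The linear chains are then independent.

The empirical measure of $M$ independent variables in $[0,1]$ is at expected distance at most $M^{-1/2}$ from the average of their laws. Indeed, $\mathbf{Was}$ is the $L^1$ distance between distribution functions, and the empirical distribution function has variance at most $1/M$ at each point.

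Let $d_t$ be the expected distance between a host and its linear chain, averaged over hosts. By Proposition 3.2 and Lemma 3.1,
$$\mathbb E\,\mathbf{Was}(\hat\mu_t,\mu_t)\le d_t+M^{-1/2}+C\delta,\qquad d_t\le Cd_0+C\int_0^t(d_s+M^{-1/2}+\delta)\,ds.$$
For $M=\infty$ the same holds with laws in place of empirical measures. Gronwall's lemma gives the finite-time bound of Theorem 2.3, whose first inequality follows from convexity. Lemma 3.1 now applies to the first host and its linear chain with $\epsilon\le C(\delta+\varepsilon)$. Together with Proposition 3.3, this proves Theorem 2.2.

The same argument works when the hosts start from a deterministic configuration and $\mu_0$ is its empirical measure. It then bounds the error on $[0,1]$ by $C(\delta+M^{-1/2})$. Under (2.2), Tanaka's formula shows that the flow of (MVWF) contracts $\mathbf{Was}$ at rate $\lambda-L_2$. Restarting at an integer time $j$, we obtain for $t\le1$
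$$\mathbb E\,\mathbf{Was}(\hat\mu_{j+t},\mu_{j+t})\le e^{-(\lambda-L_2)t}\,\mathbb E\,\mathbf{Was}(\hat\mu_j,\mu_j)+C(\delta+M^{-1/2}).$$
Iteration gives the uniform bound. ∎

## 4. The single host level: time marginals

We use Lindeberg's telescoping argument, with a pure-mutation semigroup as reference. Estimating each term in supremum norm would lose a logarithm. We avoid the loss by feeding the unknown error back into the estimate, as in Bolthausen's inductive method [3].

### 4.1. Short times and smoothing

**Lemma 4.1.** A chain and a Wright–Fisher diffusion with drifts bounded by $C$, started at the same point, have laws at distance at most $C(\delta+t)$ at any grid time $t\le T$.

*Proof.* By Lemma 3.1 we may assume that both drifts vanish and that the starting point $x$ lies in $(0,1)$. The increment from $y$ can be written $\delta g_y(V)$, where
$$g_y(w)=(y-w)\frac{1-y}{y}\quad(w\le y),\qquad g_y(w)=(y-w)\frac y{1-y}\quad(w>y).$$
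We have $\|\partial_yg_y\|_{L^2[0,1]}^2\le1/a(y)$. Concavity of $a$ then gives $\|g_y-g_x\|_{L^2}\le2|y-x|/\sqrt{a(x)}$. Also $|\sqrt{a(y)}-\sqrt{a(x)}|\le|y-x|/\sqrt{a(x)}$.

Both processes have variance at most $a(x)s$ at time $s$. Hence, in $L^2$, the chain is within $Ct$ of the random walk with increments $\delta g_x(V)$, and the diffusion is within $Ct$ of $x+\sqrt{a(x)}W_t$.

Esseen's mean central limit theorem [6] states that a sum of i.i.d. centred variables $\Delta_i$ is within Wasserstein distance $C\,\mathbb E|\Delta_1|^3/\mathbb E\Delta_1^2$ of the centred Gaussian law with the same variance. Here this is at most $C\delta$. ∎

For $0<\theta_0,\theta_1\le L_1+1$, put
$$\ell(x)=\theta_0(1-x)-\theta_1x,\qquad \mathcal Lu=\tfrac12au''+\ell u',\qquad \mathcal Au=(1-2x)\big(\tfrac13\ell u''+\tfrac18au'''\big).$$
Let $(P_v)$ be the semigroup generated by $\mathcal L$. Set $\gamma_i=\theta_i\wedge\frac12$ and $\omega(z)=z^{1/2}+\gamma_0z^{\gamma_0}+\gamma_1z^{\gamma_1}$. However small the $\theta_i$ are,
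$$\omega(z)/z\ \text{ is decreasing},\qquad\int_0^1\omega(z)\,\frac{dz}z=4.\tag{4.1}$$

**Lemma 4.2.** Let $f$ be $1$-Lipschitz, $g$ bounded, $0<v,\sigma\le T+1$ and $1\le j\le4$. Uniformly in $\theta_0,\theta_1$,
$$|(P_vg)'|\le\frac{C\|g\|_\infty}{\sqrt{v(a+v)}},\qquad|(P_vf)^{(j)}|\le C\big(v(a+v)\big)^{(1-j)/2},\tag{4.2}$$
$$\|P_\sigma\mathcal AP_vf\|_\infty\le Cv^{-1}\omega(v/\sigma).\tag{4.3}$$

The proof is in Appendix A.1. For $u=P_vf$, (4.2) yields
$$|\mathcal Lu|\le Cv^{-1/2},\qquad|(\mathcal Lu)'|+|\mathcal Au|\le Cv^{-1},\qquad|\mathcal L^2u|+|(\mathcal Au)'|\le Cv^{-2}.\tag{4.4}$$

### 4.2. Proof of Proposition 3.2

By (3.1) it suffices to treat grid times. Let $\pi_k=\mathbf{Law}(X_{kh})$, $\eta_k=\pi_k-\mu_{kh}$ and $D_k=\mathbf{Was}(\pi_k,\mu_{kh})$.

Fix $t=nh\le T$ and a $1$-Lipschitz $f$. Choose $\theta_0=b_t(0)+h$ and $\theta_1=h-b_t(1)$. The function $\beta_s=b_s-\ell$ is $C$-Lipschitz, and (3.1) gives
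$$|\beta_s|\le C\big(a+\sqrt{|t-s|}+h\big).\tag{4.5}$$
For Lipschitz $g$, Itô's formula gives
$$\mu_sg=\mu_0P_sg+\int_0^s\mu_{s-\sigma}\big(\beta_{s-\sigma}(P_\sigma g)'\big)\,d\sigma.\tag{4.6}$$

**Step one – The last generations.** Let $n_0=\lceil K\delta/h\rceil$, where $K\ge2$ will be chosen at the end. The constants below do not depend on $K$. If $n\le n_0$, Lemma 4.1 gives $D_n\le CK\delta$. Otherwise Lemmas 3.1 and 4.1 give
$$\eta_nf=\eta_{n-n_0}P_{n_0h}f+O(K\delta).$$

**Step two – Telescoping.** For $k<n-n_0$ put $v_k=t-(k+1)h\ge K\delta$ and $u_k=P_{v_k}f$. By (4.2) and (4.5), both $\|\beta_{kh}u_k''\|_\infty$ and the Lipschitz constant of $\beta_{kh}u_k'$ are at most $Cv_k^{-1/2}$.

Let $Q_k$ be the kernel of the step leaving $kh$. Expand $Q_ku_k$ to third order using (2.1). The remainder is at most
$$C\delta^2h(a+\delta)\big(v_k(a+v_k)\big)^{-3/2}\le C\delta^2hv_k^{-2}.$$
Also $P_hu_k=u_k+h\mathcal Lu_k+O(h^2v_k^{-2})$. Therefore
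$$Q_ku_k-P_hu_k=h\beta_{kh}u_k'+\delta h\,\mathcal Au_k+O\big(\delta hv_k^{-1/2}+\delta^2hv_k^{-2}\big).$$
Applying (4.6) on $[kh,(k+1)h]$, with (3.1) and (4.4), we also get
$$\mu_{(k+1)h}u_k-\mu_{kh}P_hu_k=h\mu_{kh}(\beta_{kh}u_k')+O(\delta hv_k^{-1/2}).$$
Integrate the first identity against $\pi_k$, subtract the second, and sum over $k$. The left-hand sides telescope and the error terms add up to $O(\delta)$. Writing $\pi_k=\mu_{kh}+\eta_k$ in the term containing $\mathcal A$, we find
$$|\eta_nf|\le CK\delta+Ch\sum_k\big(v_k^{-1/2}+\delta v_k^{-2}\big)D_k+\delta h\sum_k|\mu_{kh}\mathcal Au_k|.\tag{4.7}$$

**Step three – The last sum.** Apply (4.6) with $s=kh$ and $g=\mathcal Au_k$, and write $v=v_k$. For $\sigma\le v$, the integrand is at most
$$C\sigma^{-1/2}\|g\|_\infty+C\sqrt v\,\|g'\|_\infty\le C\sigma^{-1/2}v^{-1}+Cv^{-3/2}.$$
For $\sigma\ge v$, it is at most $C\sigma^{-1/2}\|P_{\sigma/2}g\|_\infty$. Hence (4.3) gives
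$$|\mu_sg|\le\frac Cv\min\{1,\omega(v/s)\}+\frac C{\sqrt v}+C\int_v^T\frac{\omega(v/\sigma)}{v\sqrt\sigma}\,d\sigma.$$
Since $s\ge t/3$ whenever $v\le t/3$, (4.1) shows that $h\sum_k|\mu_{kh}\mathcal Au_k|\le C$.

**Step four – Conclusion.** Let $D^*=\max_{kh\le T}e^{-\rho kh}D_k$. Taking the supremum over $f$ in (4.7) gives
$$D^*\le CK\delta+C(\rho^{-1/2}+K^{-1})D^*.$$
Choosing $\rho$ and $K$ large completes the proof. ∎

### 4.3. The length of the limiting flow

We shall also need
$$\sum_{kh\le T}\mathbf{Was}(\mu_{(k+1)h},\mu_{kh})\le C\Lambda.\tag{4.8}$$
To see this, let $f$ be $1$-Lipschitz and $g=P_hf-f$. Lemma 3.1 gives $\mu_{t+h}f-\mu_tf=\mu_tg+O(h)$. By (4.2) and (4.4), $|P_tg|\le Ch(t+h)^{-1/2}$ and $|(P_\sigma g)'|\le C\min(1,h/\sigma)$. So (4.6) gives $|\mu_tg|\le Ch((t+h)^{-1/2}+\Lambda)$, and (4.8) follows by summation.

## 5. A coupling of Feller diffusions

A Feller diffusion solves $d\xi=\sqrt\xi\,dW$. If two copies share their Brownian motion, their expected distance stays constant in time. We show that when the initial laws nearly share two moments, an anticipating coupling makes the distance decay like $1/s$.

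### 5.1. Statement

For $0<m\le C$ put
$$\tau=\tau(m)=h\lceil1/(m+\delta)\rceil\asymp\frac{\delta^2}{m+\delta}.$$
Then
$$h\le\tau\le C\delta,\qquad\tau(m+\tau)\le C\delta^2,\qquad\delta\le C(m+\tau).\tag{5.1}$$
Treating the cases $m\ge\delta$ and $m<\delta$ separately, we also have
$$|\sqrt x-\sqrt m|\le C\sqrt\tau\,(1+|x-m|/\delta).\tag{5.2}$$

**Definition 5.1.** Two laws $\nu,\nu'$ on $[0,\infty)$ are *matched at $m$* if:

- (M1) their means lie in $[m/C,Cm]$ and differ by at most $C\tau(\delta\wedge m)$;
- (M2) $\big|\int(x-m)^2\,d(\nu-\nu')\big|\le C\delta\tau m$;
- (M3) $\int(x-m)^2e^{c|x-m|/\delta}\,d(\nu+\nu')\le C\tau m$.

Constants may now depend on those in this definition. By (M3) and (5.1), $\int e^{c|x-m|/\delta}d\nu\le C$. An estimate holds *with overwhelming probability* (w.o.p.) if, for each $q$, its constants can be chosen so that it fails with probability at most $CN^{-q}$.

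Set
$$\Phi_s(y)=\frac{\delta\tau\Lambda}s\left(1+\sqrt{\frac y{m+s/\Lambda}}\right).$$
For $s\ge\tau\Lambda$, (5.1) gives
$$|\Phi_s(y)-\Phi_s(y')|\le C\sqrt{\Phi_s(0)\,|y-y'|}.\tag{5.3}$$
By Young's inequality, bounds of the form $|y-y'|\le C\Phi_s(y)+r$ can therefore be reversed and chained, at the cost of multiplying $C$ and $r$ by constants. The same holds for $\Phi_s\circ a$.

**Proposition 5.2.** Let $\nu,\nu'$ be matched at $m$, both with mean $m$. There is a coupling of Feller diffusions $\xi,\xi'$ with these initial laws, and a constant $K$, such that:

1. $\mathbb E|\xi_s-\xi'_s|\le C\delta\tau/(s+\tau)$ for $0\le s\le1$;
2. for each $s\in[K\tau\Lambda,1]$, w.o.p. $|\xi_s-\xi'_s|\le C\Phi_s(\xi_s)$.

### 5.2. The transition density

We use the following classical facts on squared Bessel processes [15; 16, Chapter XI]. Started from $x$, $\xi_v$ is a sum of a Poisson$(2x/v)$ number of exponential variables of mean $v/2$. Thus $\mathbb P(\xi_v=0)=e^{-2x/v}$, and the density on $(0,\infty)$ is $xk_v(x,y)$, where
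$$k_v(x,y)=\frac4{v^2}e^{-2(x+y)/v}\,\Psi\Big(\frac{4xy}{v^2}\Big),\qquad\Psi(z)=\frac{I_1(2\sqrt z)}{\sqrt z}.$$
Chernoff's bound gives
$$\mathbb P\big(|\sqrt{\xi_v}-\sqrt x|\ge r\sqrt v\big)\le2e^{-2r^2}.\tag{5.4}$$
Given its extinction time, $2\sqrt\xi$ is the norm of a Brownian bridge in $\mathbb R^4$ ending at the origin. Up to a constant, $k_v$ is the spherical average of the heat kernel of $\mathbb R^4$ between the radii $2\sqrt x$ and $2\sqrt y$.

Put $k^\nu_v(y)=\int xk_v(x,y)\,\nu(dx)$. Let $D=\sqrt y\,\partial_y$, the derivative with respect to $2\sqrt y$. For fixed $v,y$, set
$$G_x=1+\frac{|\sqrt y-\sqrt x|}{\sqrt v},\qquad\gamma_x=\min\Big\{\frac{G_x}{\sqrt{xv}},\frac{G_x^2}v\Big\}.$$

**Lemma 5.3.** We always have $|D\log k_v(x,y)|\le CG_x/\sqrt v$. Moreover, there is $c_1>0$ such that, for $\nu,\nu'$ as in Proposition 5.2 and $G_m^2\le c_1v/\tau$,
$$\big|D\log(k_v^\nu/k_v^{\nu'})(y)\big|\le C\delta\tau\,v^{-3/2}G_m(1+\gamma_m).$$

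The proof is in Appendix A.2.

### 5.3. Proof of Proposition 5.2

Put $\tau^*=\mathrm{var}(\nu)/m\le C\tau$, and let $\xi^*$ be a Feller diffusion started from $m$ at time $-\tau^*$. The law $\nu^*$ of $\xi^*_0$ has the same mean and variance as $\nu$, and
$$\mathbb Ee^{z(\xi_0^*-m)}=\exp\big(m\tau^*z^2/(2-z\tau^*)\big).$$
Taking $z=\pm c/\delta$ and using $w^2e^{|w|/2}\le C(\cosh w-1)$ gives (M3). So $\nu^*$ is matched with both $\nu$ and $\nu'$. By gluing and (5.3), it suffices to couple $\xi$ with $\xi^*$; the argument for $\xi'$ is identical.

**Step one – Extinction times.** The extinction times $\zeta,\zeta^*$ have distribution functions
$$F(s)=\int e^{-2x/s}d\nu,\qquad F^*(s)=\int e^{-2x/s}d\nu^*=e^{-2m/(s+\tau^*)}\qquad(s>0).$$
Couple them by quantiles. By Jensen's inequality, $e^{2m/s}F(s)$ and $e^{2m/s}F^*(s)$ are at least $1$. For $s\ge K_0\delta$ with $K_0$ large, Taylor's formula at $m$ therefore gives
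$$|\log F(s)-\log F^*(s)|\le C\delta\tau m(s^{-2}+s^{-3}).$$
Outside the event $\mathcal E=\{\zeta\le K_0\delta\}$ we have $F(\zeta)=F^*(\zeta^*)$, whence
$$\Big|\frac1{\zeta+\tau^*}-\frac1{\zeta^*+\tau^*}\Big|\le C\delta\tau(\zeta^{-2}+\zeta^{-3}).$$
Increasing $K_0$ if necessary, we obtain
$$|\zeta-\zeta^*|\le C\delta\tau(1+1/\zeta)\le\zeta/2\qquad\text{on }\mathcal E^c.\tag{5.5}$$

On $\mathcal E$, monotonicity gives $\zeta^*\le2K_0\delta$, and we let the paths be conditionally independent. We have $\mathbb P(\mathcal E)\le Ce^{-2m/(K_0\delta)}$. For $s\le2K_0\delta$, Cauchy–Schwarz gives
$$\mathbb E[|\xi_s-\xi_s^*|;\mathcal E]\le C\sqrt{m\delta}\,e^{-m/(K_0\delta)}\le C\tau,$$
which is within the bound (1). For (2), either $m\ge C\delta\Lambda$ and $\mathcal E$ is negligible, or $K\tau\Lambda\ge2K_0\delta$ and both paths have died on $\mathcal E$ by time $s$.

For $s\le\tau$, (1) holds because both variances are at most $Cm\tau\le C\delta^2$. From now on we work on $\mathcal E^c$ with $s\ge\tau$. Given $\zeta$, let $\tilde\xi$ be a Feller diffusion started from $m$ at time $-\tau^*$ and conditioned to die at $\zeta$. We couple $\tilde\xi$ with $\xi^*$ forwards in time, and with $\xi$ backwards in time. The two couplings are then glued along $\tilde\xi$.

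**Step two – Moving the extinction time.** Condition on $\zeta,\zeta^*$. Let $A\le A'$ be the numbers $\zeta+\tau^*$ and $\zeta^*+\tau^*$ in increasing order, and put $\Delta=A'-A$. From a common point of norm $2\sqrt m$ in $\mathbb R^4$, run the bridges
$$dB=dW-\frac{B\,dt}{A-t},\qquad dB'=dW-\frac{B'\,dt}{A'-t}.$$
For $t\le A$,
$$B'_t-B_t=(A'-t)\int_0^t\frac{\Delta\,B_u\,du}{(A-u)(A'-u)^2}.$$
Let $p\ge1$ and $\Gamma^2=p+m/A$. Since $\|B_u\|_{2p}\le C\Gamma\sqrt{A-u}$, we get $\|B'_t-B_t\|_{2p}\le C\Gamma\Delta/\sqrt{A'-t}$. Hence
$$\big\||B_t'|^2-|B_t|^2\big\|_p\le C\Gamma^2\Delta.$$
This also holds for $t>A$ if the bridges are extended by zero.

By (5.5), $m/A\le2m/(\zeta^*+\tau^*)$, and the latter is a standard exponential variable. Both paths vanish at time $s$ unless $\zeta\ge s/2$. Removing the conditioning,
$$\|(\tilde\xi_s-\xi^*_s)\mathbf 1_{\mathcal E^c}\|_p\le Cp\,\delta\tau/s\qquad(s\le1).$$
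The choices $p=1$ and $p=\Lambda$ give (1) and (2) for this pair.

**Step three – Changing the initial law.** Given $\zeta$, the law of $\xi_0$ is proportional to $xe^{-2x/\zeta}\nu(dx)$. Give the associated bridge a uniform initial direction and reverse time. The result is Brownian motion in $\mathbb R^4$ from the origin, Doob-transformed by $(u,z)\mapsto k^\nu_{\zeta-u}(|z|^2/4)$. So $R_u=2\sqrt{\xi_{\zeta-u}}$ is positive on $(0,\zeta)$ and solves
$$dR=dW+\Big(\frac3{2R}+(D\log k^\nu_{\zeta-u})(R^2/4)\Big)du,\qquad R_0=0.$$
The reversal of $2\sqrt{\tilde\xi}$ solves the same equation with $k_v^{\nu^*}=mk_{v+\tau^*}(m,\cdot)$ in place of $k_v^\nu$. Writing $v'=\zeta-u+\tau^*$, its drift is
$$-r/v'+\partial_r\log g(2\sqrt m\,r/v'),\qquad g(z)=\sqrt z\,I_1(z).$$

This drift decreases in $r$. Indeed, $g''=Vg$ with $V=1+3/(4z^2)$. So $gg''-g'^2$ vanishes at $0+$ and has derivative $V'g^2<0$, which means that $g$ is log-concave.

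The second equation thus has a pathwise unique strong solution, and we drive both equations by the same $W$. Monotonicity of the drift gives
$$2\Big|\sqrt{\xi_s}-\sqrt{\tilde\xi_s}\Big|\le w_s:=\int_s^\infty J_v\,dv,\qquad J_v=\mathbf 1_{\{\xi_v>0\}}\big|D\log(k_v^\nu/k_v^{\nu^*})\big|(\xi_v).$$
Consequently
$$|\xi_s-\tilde\xi_s|\le\sqrt{\xi_s}\,w_s+w_s^2.\tag{5.6}$$

**Step four – Estimating $w_s$.** Let $G$ be $G_m$ evaluated at $y=\xi_v$. By (5.2), (5.4) and (M3), every moment of $G$ is bounded for $v\ge\tau$. For $v\ge\tau\Lambda$ we have $G^2\le C\Lambda$ w.o.p.

On $\{\xi_v>0\}$,
$$D\log k_v^\nu(\xi_v)=\mathbb E[D\log k_v(\xi_0,\xi_v)\mid\xi_v].$$
The first part of Lemma 5.3 therefore gives $\|J_v\|_4\le Cv^{-1/2}$ for $v\ge\tau$. Use the second part on $\{G^2\le c_1v/\tau\}$, and Hölder's and Markov's inequalities on the complement. This yields
$$\|J_v\|_2\le C\delta\tau v^{-3/2}\Big(1+\frac1{\sqrt{v(m+v)}}\Big)+Cv^{-1/2}(\tau/v)^2.$$
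By (5.1), the last term is dominated by the first. Thus $\|w_s\|_2\le C\delta\tau/(s\sqrt{m+s})$ for $\tau\le s\le1$. Since $\mathbb E\xi_s=m$, (5.6) and (5.1) give (1).

Now let $s\ge K\tau\Lambda$. For $K$ large and $v\ge s$, Lemma 5.3 applies on $\{G^2\le C\Lambda\}$. The complementary events contribute to $\mathbb Ew_s$ at most
$$\int_s^\infty\|J_v\|_4\,\mathbb P(G^2>C\Lambda)^{1/8}\,\mathbb P(\xi_v>0)^{5/8}\,dv.$$
As $\mathbb P(\xi_v>0)\le1\wedge(2m/v)$, this can be made smaller than any given power of $1/N$. Hence, w.o.p.,
$$w_s\le\frac{C\delta\tau\sqrt\Lambda}{\sqrt s}\Big(1+\min\Big\{\sqrt{\frac\Lambda{ms}},\frac\Lambda s\Big\}\Big)\le\frac{C\delta\tau\Lambda}{s\sqrt{m+s/\Lambda}}.$$
Now (5.6) and (5.1) give (2). ∎

## 6. The single host level: paths

We replace the diffusion by the chain one block at a time. After each replacement the future of the diffusion must be adjusted, and Proposition 5.2 makes these adjustments summable.

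### 6.1. Matching one block

The term $\kappa\beta(1-2x)$ in (2.1) is not small compared with $a(x)$ near the boundary. An affine change of size $O(\delta)$ removes it. For an $L_1$-Lipschitz drift $b$ with $b(0)\ge0\ge b(1)$, put
$$S_b(x)=x+\kappa\big((1-x)b(0)+xb(1)\big)\in[0,1].$$

**Lemma 6.1.** Let $m=S_b(x)\in(0,1/2]$. Let $X$ be the chain with drift $b$ from $x$, and $Y$ the Wright–Fisher diffusion with drift $b$ from $m$. Then the laws of $S_b(X_\tau)$ and $Y_\tau$ are matched at $m$.

The proof is in Appendix A.3. If $m=0$, both processes stay at zero. The case $S_b(x)>1/2$ follows from the symmetry $x\mapsto1-x$.

### 6.2. From Feller to Wright–Fisher diffusions

**Lemma 6.2.** Let $\nu,\nu'\in\mathcal P$ be matched at $m\in(0,1/2]$, and let $t_0\ge0$. Wright–Fisher diffusions $Y,Y'$ with drift $(b_{t_0+s})_{s\ge0}$ and these initial laws can be coupled so that, for a constant $K$,
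$$\mathbb E\max_{s\in h\mathbb N\cap[K\tau\Lambda,T]}\Big(|Y_s-Y'_s|-C\Phi_s(a(Y_s))\Big)_+\le C\delta\tau\Lambda^2.$$

*Proof.* Let $\Theta(y)=\arcsin^2\sqrt y$ on $[0,3/4]$, extended smoothly to $[0,1]$ with positive derivative. On $[0,3/4]$ we have $\Theta'^2a=\Theta$. So, until $Y$ reaches $3/4$, $\Theta(Y)$ solves
$$dZ=\tilde b_s(Z)\,ds+\sqrt Z\,dW.\tag{6.1}$$
Here $\tilde b_s(0)\ge0$, and $\tilde b_s$ is $\theta$-Lipschitz for a constant $\theta>0$. We extend $\tilde b_s$ as a constant beyond $\Theta(3/4)$.

By Taylor's formula and (M3), the images of $\nu,\nu'$ under $\Theta$ are matched at $\Theta(m)\asymp m$. Translate the one with the smaller mean to the right until the means agree. The translation is at most $C\tau(\delta\wedge m)$. The common mean is comparable to $m$ and within $C\sqrt{\tau m}$ of $\Theta(m)$. The new laws are therefore matched at their common mean. Let $\xi,\xi'$ be given by Proposition 5.2 for these laws.

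We add the drift using the additivity of square-root diffusions [17]. Put $\eta_s=e^{-\theta s}\xi_{(e^{\theta s}-1)/\theta}$, which has drift $-\theta\eta$ and diffusion coefficient $\sqrt\eta$. With a Brownian motion $\hat W$ independent of $(\xi,\xi')$, solve
$$dI=\big(\tilde b_s(\eta+I)+\theta\eta\big)ds+\sqrt I\,d\hat W,\qquad I_0=0.$$
The drift is non-negative at $I=0$, so there is a unique non-negative strong solution. Then $Z=\eta+I$ is a weak solution of (6.1). Define $\eta',I',Z'$ in the same way, with the same $\hat W$.

Let $s_1=c/\Lambda$. By Proposition 5.2(1), $\mathbb E\int_0^{s_1}|\eta_s-\eta'_s|ds$ and $\mathbb E|\eta_{s_1}-\eta'_{s_1}|$ are at most $C\delta\tau\Lambda$. Apply Lemma 3.1 to $I,I'$, in a filtration that contains $(\xi,\xi')$ from time zero. It gives
$$\mathbb E\Big[1\wedge\sup_{s\le s_1}|I_s-I'_s|\Big]\le C\delta\tau\Lambda^2,\qquad\mathbb E|Z_{s_1}-Z'_{s_1}|\le C\delta\tau\Lambda.$$
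By Proposition 5.2(2), w.o.p. $|\eta_s-\eta'_s|\le C\Phi_s(Z_s)$ at all grid times in $[K\tau\Lambda,s_1]$. Another application of Lemma 3.1, with (5.3), undoes the translation within the same error bounds.

By uniqueness in law, we can construct $Y,Y'$ on $[0,s_1]$ so that $\Theta(Y)=Z$ and $\Theta(Y')=Z'$ until the level $3/4$ is reached. By (M3) and the exponential martingale inequality, w.o.p. this does not happen before $s_1$, provided $c$ is small. On that event $Z_s\le Ca(Y_s)$.

This proves the claim up to time $s_1$, and also $\mathbb E|Y_{s_1}-Y'_{s_1}|\le C\delta\tau\Lambda$. After $s_1$, drive both diffusions by one new Brownian motion and apply Lemma 3.1. ∎

### 6.3. Proof of Proposition 3.3

**Step one – The construction.** At grid times put $\tilde X_t=S_{b_t}(X_t)=X_t+O(\delta)$. Starting from $t_0=0$, define
$$x_k=\tilde X_{t_k},\qquad m_k=x_k\wedge(1-x_k),\qquad\tau_k=\tau(m_k),\qquad t_{k+1}=t_k+\tau_k.$$
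Let $\mathcal F_k$ be generated by the chain up to time $t_k$, and let $\Phi^k$ be $\Phi$ with $m=m_k$. Let $V_k$ be the part of the sum (4.8), taken with horizon $T+1$, that comes from $[t_k,t_{k+1}]$.

We construct $X$ together with processes $Y^k$ such that, given $\mathcal F_k$, $Y^k$ is a diffusion with drift $(b_t)$ started from $x_k$ at time $t_k$.

Condition on $\mathcal F_k$ and freeze the drift and the map $S$ at time $t_k$. By Lemma 3.1 and (3.1), this changes the laws of $x_{k+1}$ and $Y^k_{t_{k+1}}$ by at most $C\delta(V_k+\tau_k)$ in $\mathbf{Was}$. The frozen laws are matched, by Lemma 6.1 (they coincide if $m_k=0$). Lemmas 6.2 and 3.1, with (5.3), thus give a coupling of $Y^k$ and $Y^{k+1}$ for which
$$R_k=\max_t\Big(|Y^{k+1}_t-Y^k_t|-C\Phi^k_{t-t_{k+1}}(a(Y_t^k))\Big)_+$$
satisfies
$$\mathbb E[R_k\mid\mathcal F_k]\le C\delta\Lambda(\tau_k\Lambda+V_k).$$
The maximum is over grid times in $[t_{k+1}+K\tau_k\Lambda,T]$, and is zero if there are none. For each of the finitely many values of $(t_k,\tau_k)$, this cost is continuous in $x_k$ and in the two paths. So the coupling can be chosen measurably in $x_k$ [18, Corollary 5.22].

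Glue this coupling to the joint law of the next block of $X$ and $Y^{k+1}$. Starting from $(X_0,Y^0)$, successively sample that block and $Y^{k+1}$ given $(t_k,X_{t_k},Y^k)$. By induction, $X$ is the linear chain and each $Y^k$ has the stated law given $\mathcal F_k$. By (4.8), $R=\sum_{t_k\le T}R_k$ satisfies
$$\mathbb ER\le C\delta\Lambda^2.\tag{6.2}$$

**Step two – Oscillations.** Stop $X$ or $Y^k$ when it has moved by $r$ since time $t_k$. Over a period of length $s$, its drift is $O(s)$, its predictable quadratic variation is at most $C(m_k+r+\delta)s$, and its jumps are $O(\delta)$. Bernstein's inequality for martingales and a union bound show that, w.o.p., for all $k$ and all grid times $t\in[t_k,T]$,
$$|Y_t^k-x_k|+|\tilde X_t-x_k|\le C\Big(\sqrt{m_k(t-t_k)\Lambda}+(t-t_k+\delta)\Lambda\Big).\tag{6.3}$$
We work on this event.

**Step three – Summing the adjustments.** Fix a grid time $t\le T$ and put $s_k=t-t_k$. Let $n$ be the first index with
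$$s_n<\frac{K'\delta^2\Lambda^3}{m_n+\delta\Lambda^2}.$$
For a large constant $K'$, every $k<n$ satisfies
$$s_{k+1}\ge\max\{K\tau_k\Lambda,\ s_k/2\},\qquad m_k+s_k\Lambda\ge\delta\Lambda^2.\tag{6.4}$$
By (6.3), $|Y^n_t-\tilde X_t|\le C\delta\Lambda^2$. It remains to bound $\Sigma=\sum_{k<n}|Y_t^{k+1}-Y_t^k|$.

Put $y_k=a(Y^k_t)$. By (6.3) and (6.4), $y_k\le C(m_k+s_k\Lambda)$ for $k<n$. By the definition of $R_k$,
$$\Sigma\le R+C\delta\Lambda\sum_{k<n}\frac{\tau_k}{s_k}\left(1+\sqrt{\frac{y_k}{m_k+s_k/\Lambda}}\right).$$
We have $\sum_{k<n}\tau_k/s_k\le C\Lambda$, and the square root is bounded whenever $m_k>s_k\Lambda$.

If there are other indices below $n$, let $j$ be the last of them. Then $s_j\ge\delta\Lambda/2$ by (6.4), and $y_k\le y_j+\Sigma\le Cs_j\Lambda+\Sigma$ for all $k\le j$. Since $\sum_{k\le j}\tau_ks_k^{-3/2}\le Cs_j^{-1/2}$, the square roots with $k\le j$ contribute at most
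$$C\delta\Lambda\sqrt{\Lambda(s_j\Lambda+\Sigma)/s_j}\le C\delta\Lambda^2+C\Lambda\sqrt{\delta\Sigma}.$$
Young's inequality now gives $\Sigma\le2R+C\delta\Lambda^2$, simultaneously for all grid times $t$.

**Step four – Conclusion.** By (6.2), the maximum of $|X_t-Y^0_t|$ over the grid has expectation at most $C\delta\Lambda^2$. The largest oscillation of $Y^0$ between consecutive grid times has expectation $O(\sqrt{h\Lambda})$. Finally $Y^0_0=X_0+O(\delta)$, so Lemma 3.1 gives $\mathbf{Was}_T(Y^0,\bar X)\le C\delta\Lambda$. ∎

## 7. Lower bounds

*Proof of Proposition 2.4.* (1) Fix $\epsilon>0$ and let $u=\epsilon h\Lambda$. The functional $w(x)=\sup\{|x_s-x_t|:s,t\le T,\ |s-t|\le u\}$ is $2$-Lipschitz, and $w(X^{N,M})\le\delta(\epsilon\Lambda+1)$.

There are $\alpha,p>0$ and a time interval on which $a(\bar X)\ge\alpha$ with probability at least $p$. On this event, the Dambis–Dubins–Schwarz theorem and Lévy's modulus of continuity give, almost surely for large $N$,
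$$w(\bar X)\ge\sqrt{\alpha u\Lambda}=\sqrt{\alpha\epsilon/3}\;\delta\Lambda.$$
For small $\epsilon$, Fatou's lemma yields $\mathbb Ew(\bar X)-\mathbb Ew(X^{N,M})\ge c\delta\Lambda$ for large $N$.

(2) Let $f(x)=a(x)(1-2x)$. By (2.1), $f$ is an eigenfunction of the neutral kernel with eigenvalue $1-3h+\delta^3/2$. For the diffusion, $\mu_1f=e^{-3}f(1/4)$. The claim follows from
$$(1-3h+\delta^3/2)^N=e^{-3}\big(1+\tfrac32\delta+O(h)\big).$$

(3) Take $\bar b(x,\mu)=(1-x)(\int y\,\mu(dy)-\frac12)_+$, and let $\mu_0$ be uniform on $\{0,1\}$. Then $\bar X$ is constant in time. Every host is a submartingale, and hosts at $1$ stay there.

Put $\epsilon=M^{-1/2}$. With probability at least $c$, the first host starts at $0$ and a fraction at least $\frac12+\epsilon$ of the hosts starts at $1$. On this event the first host dominates the chain $X$ from $0$ with drift $\epsilon(1-x)$ and the same variables $U,V$. Since $\mathbb EX_1\ge c\epsilon$, we get $\mathbb EX_1^{N,M}\ge\frac12+c\epsilon$. This is the first bound.

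Let $\delta+\epsilon\le r\le r_0$, with $r_0$ a small constant. Let $\sigma$ be the minimum of $1$ and the first time at which $X\ge r$. Then $X_\sigma\le2r$, and (2.1) gives
$$\tfrac12\,\mathbb E\int_0^\sigma X_s\,ds\le\mathbb EX_\sigma^2\le2r\,\mathbb EX_\sigma\le2r\epsilon.$$
Hence $\mathbb E[X_t;\sigma>t]\le Cr\epsilon$ for some grid time $t\in[1/3,1)$. For this $t$,
$$\tfrac\epsilon6\,\mathbb P(\sigma>t)\le\mathbb EX_{\sigma\wedge t}\le2r\,\mathbb P(\sigma\le t)+Cr\epsilon.$$
It follows that $\mathbb P(\sup_{s\le1}X_s\ge r)\ge c\epsilon/r$. Integrating in $r$ and using $M\le N$, we obtain $\mathbb E\sup_{s\le1}|X_s^{N,M}-X_0^{N,M}|\ge c\epsilon\log M$. This $2$-Lipschitz functional vanishes on $\bar X$. ∎

## 8. Closing remarks and future research

For the non-linear chain, the path-space error lies between $N^{-1/2}\log N$ and $N^{-1/2}\log^2N$. We expect the first to be the true order, but we have not proved this. The extra logarithm enters in two places. In Section 6.3 we use a worst-case bound on each of about $\log N$ time scales. We also apply the maximal inequality of Lemma 3.1 to drift errors of total size $\delta\Lambda$.

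The gap does not affect demes with $2\le M\le N/\log^2N$. In that range the term $M^{-1/2}\log M$ dominates, and Proposition 2.4(3) shows that Theorem 2.2 cannot be improved under Assumption 2.1.

Lemma 3.1 and the backward coupling of Section 5 both use the order of the real line. Models with more than two alleles would need a substitute for each.

## Appendix A. Deferred proofs

### A.1. Proof of Lemma 4.2

By [7], $P_v(x,\cdot)$ is the following mixture. Let $n$ be the state at time $v$ of a pure death process coming down from infinity with rates $n(n-1+2\theta_0+2\theta_1)/2$. Draw $k\sim\mathrm{Bin}(n,x)$, and then draw from $\mathrm{Beta}(2\theta_0+k,2\theta_1+n-k)$. Chernoff's bound for the holding times gives $\mathbb P(n>i)\le e^{-i^2v/4+Ci}$, so $\mathbb En^j\le Cv^{-j}$.

Let $p_k(x)$ be the binomial weights. If $|c_k|\le1$, then
$$\Big|\sum_kc_kp_k^{(j)}\Big|\le C\min\big(n,\sqrt{n/a}\big)^j.$$
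The first bound follows by taking differences of the $c_k$. The second follows from Cauchy–Schwarz and the identity $\sum_k(p_k^{(j)})^2/p_k=j!\,n(n-1)\cdots(n-j+1)a^{-j}$.

Consecutive Beta laws in the mixture are stochastically ordered, and their means differ by at most $1/n$. So if $c_k$ is the integral of $f$ against the $k$-th of them, $\sum_kc_kp_k'$ is a Bernstein polynomial of degree $n-1$ with coefficients bounded by $1$. Averaging over $n$ proves (4.2).

For (4.3), let $u=P_vf$ and let $B\sim\mathrm{Beta}(\alpha,r-\alpha)$ be a component of $P_\sigma(x,\cdot)$. Integration by parts gives $\mathbb E[a(B)F'(B)]=\mathbb E[(rB-\alpha)F(B)]$. With $F=(1-2x)u''$ we obtain
$$|\mathbb E\,\mathcal Au(B)|\le C\,\mathbb E\big[(|rB-\alpha|+|\ell(B)|+a(B))\,|u''(B)|\big].$$
By symmetry it suffices to treat the event $\{B\le1/2\}$. There $|\ell(B)|+a(B)\le\theta_0+CB$, and $|u''(B)|\le Cv^{-1}(v/B)^\gamma$ for every $\gamma\in[0,1/2]$. Log-convexity of the Gamma function gives
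$$\mathbb EB^{-\gamma}\le2(r/\alpha)^\gamma\qquad\text{for }\gamma\le(\alpha\wedge1)/2.$$
The three terms contribute as follows.

- The term $CB$ contributes at most $Cv^{-1/2}$.
- Since $\alpha\ge2\theta_0$, the term $\theta_0$ contributes at most $Cv^{-1}\gamma_0(rv)^{\gamma_0}$.
- If $\alpha\ge1$, let $B'\sim\mathrm{Beta}(\alpha-\frac12,r-\alpha)$. Then $\mathbb E[|rB-\alpha|B^{-1/2}]=\mathbb EB^{-1/2}\cdot\mathbb E|rB'-\alpha|\le C\sqrt r$, so $|rB-\alpha|$ contributes at most $Cv^{-1}\sqrt{rv}$. If $\alpha<1$, then $\alpha=2\theta_0$ and $\mathbb E[r\sqrt B]\le\sqrt r$. We get the same bound plus a multiple of the previous one.

Since $\mathbb Er\le C/\sigma$, Jensen's inequality gives (4.3). ∎

### A.2. Proof of Lemma 5.3

The product formula for $I_1$ reads $\Psi(z)=\prod_n(1+z/z_n)$, with $z_n\asymp n^2$. So $\psi=\log\Psi$ is concave and $|\psi^{(j)}(z)|\le C(1+z)^{1/2-j}$ for $1\le j\le4$. The standard Bessel asymptotics give $\psi'(z)=z^{-1/2}+O(1/z)$ for $z\ge1$.

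Put $\chi(x)=\log k_v(x,y)$. We claim that
$$|\chi^{(j)}(x)|\le C\gamma_x^j,\qquad|D\chi^{(j)}(x)|\le\frac{C\gamma_x^j}{G_x\sqrt v}\qquad(1\le j\le3).\tag{A.1}$$
By scaling we may take $v=1$. Let $w=\sqrt{y/(1+xy)}$. Considering $x\le1$ and $x\ge1$ separately gives $w\le\min(x^{-1/2},G_x)=\gamma_x/G_x$. In particular $w$ and $w^2$ are at most $\gamma_x$.

The bounds on $\psi$ give $|D\chi^{(j)}|\le Cw^{2j-1}$, which is the second estimate. For $j\ge2$ they give
$$|\chi^{(j)}|\le C\sqrt y\,w^{2j-1}\le C(1+G_xw)w^{2j-2}\le C\gamma_x^j.$$
For $j=1$ there are two cases. If $xy\ge1$, then $\chi'=2(\sqrt y-\sqrt x)/\sqrt x+O(1/x)=O(G_xw+w^2)$. If $xy\le1$, then $\chi'=O(1+w^2)$, and $\gamma_x\ge1$ because $\sqrt x\le G_x$. This proves (A.1). The case $j=1$, with $x$ and $y$ exchanged, is the first assertion of the lemma.

Now write $G=G_m$, $\gamma=\gamma_m$ and $u=1+|x-m|/\delta$, and assume $G^2\le c_1v/\tau$ with $c_1\le1$. Then $\sqrt\tau\le\sqrt v/G$. Using (5.2) and $1/\gamma_x\asymp\sqrt v(\sqrt x+\sqrt v/G_x)/G_x$, we get
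$$G_x/G+G/G_x\le Cu,\qquad\gamma_x\le Cu^3\gamma.$$
Treating $m\ge\delta$ and $m<\delta$ separately also gives $\delta\gamma\le C\sqrt{c_1}$.

Let $\varphi(x)=xe^{\chi(x)-\chi(m)}$, so that $k^\nu_v/k_v^{\nu'}=\nu\varphi/\nu'\varphi$. By concavity, $\chi(x)-\chi(m)\le C\sqrt{c_1}\,u$. Both $\gamma_x$ and $x\gamma_x^2$ are at most $G_x^2/v$. Hence (A.1) yields
$$|\varphi''|+|\varphi'''|\le Cu^Ce^{C\sqrt{c_1}u}\,\frac{G^2(1+\gamma)}v.$$
Applying $D$ either replaces a factor $\chi^{(j)}$ by $D\chi^{(j)}$, or introduces the factor $D(\chi(x)-\chi(m))=O(u^C/(G\sqrt v))$. So $D\varphi$ satisfies the same estimate divided by $G\sqrt v$. For small $c_1$, Taylor's formula at $m$, equality of the means, (M2) and (M3) give
$$|(\nu-\nu')\varphi|+G\sqrt v\,|(\nu-\nu')D\varphi|\le C\delta\tau m\,\frac{G^2(1+\gamma)}v.$$

For $|x-m|\ge\delta$ we have $x\le C(x-m)^2/\tau$. By (M3), $u$ therefore has a bounded exponential moment under the probability measures $x\nu(dx)/m$ and $x\nu'(dx)/m$. It follows that $|\nu'D\varphi|\le Cm/(G\sqrt v)$. Since $|\chi(x)-\chi(m)|\le Cu^C$, Jensen's inequality gives $\nu\varphi,\nu'\varphi\ge cm$. The lemma now follows from
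$$D\log\frac{\nu\varphi}{\nu'\varphi}=\frac{(\nu-\nu')D\varphi}{\nu\varphi}-\frac{\nu'D\varphi\cdot(\nu-\nu')\varphi}{\nu\varphi\cdot\nu'\varphi}.\qquad∎$$

### A.3. Proof of Lemma 6.1

Write $\ell(z)=(1-z)b(0)+zb(1)$ and $y=S_b(z)=\kappa b(0)+(1+O(\delta))z$. Then
$$z+\delta|b(z)|+\delta|\ell(z)|\le Cy,\qquad|b(z)-\ell(z)|\le Cz,$$
$$a(y)=a(z)+\kappa\ell(z)(1-2z)-\kappa^2\ell(z)^2.$$
By (2.1), an increment $\Delta$ of $S_b(X)$ from $y$ therefore satisfies $|\Delta|\le\delta$ and
$$\mathbb E\Delta=h\big(b(y)+O(\delta\wedge y)\big),\qquad\mathbb E\Delta^2=h\big(a(y)+O(\delta y)\big).\tag{A.2}$$
Let $Z$ be either $S_b(X)$ or $Y$, and let $t\le\tau$. Since $\delta b(0)\le Cm$ and $\tau\le C\delta$, Gronwall's lemma gives $m/C\le\mathbb EZ_t\le Cm$.

Put $c_t=e^{-Kt/\delta}$, $w=c_t(y-m)/\delta$ and $f_t(y)=\cosh w-1$, where $K$ is a large constant. The generator of $Z$ applied to $f_t$ is at most
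$$C\delta^{-2}c_t(m+y)\cosh w.$$
For the chain, "generator" means $h^{-1}$ times the expected increment, and the bound follows from (A.2).

We have $c_t(m+y)\le2m+\delta|w|$ and $\partial_tf_t=-(K/\delta)w\sinh w$. For $|w|\ge1$, the time derivative absorbs the term containing $\delta|w|$. For $|w|\le1$, the bound above is at most $C\delta^{-2}(m+y)$. In discrete time we apply the generator to $f_{t+h}$ and use that $|w|$ decreases in $t$.

Thus $\mathbb Ef_t(Z_t)$ grows at rate at most $C\delta^{-2}m(1+\mathbb Ef_t(Z_t))$. By (5.1), $\mathbb Ef_t(Z_t)\le C\tau m/\delta^2$. Since $c_\tau\ge c$, this proves (M3) at all times $t\le\tau$.

In particular $\mathbb E(Z_t-m)^2\le C\tau m$ and $\mathbb E|Z_t-m|\le C(\delta\wedge m)$. For both processes it follows that
$$\mathbb E(Z_t-m)=tb(m)+O\big(\tau(\delta\wedge m)\big),$$
with $t$ a grid time in the case of the chain. This gives (M1).

Finally, $\mathbb E(Z_t-m)^2$ grows at rate
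$$\mathbb E\big[a(Z_t)+2(Z_t-m)b(Z_t)\big]+O(\delta m)=a(m)+t\,b(m)\big(a'(m)+2b(m)\big)+O(\delta m).$$
Rounding $t$ to the grid changes this by $O(h|b(m)|)=O(\delta m)$. So the two rates agree up to $O(\delta m)$, and integration over $[0,\tau]$ gives (M2). ∎
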